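\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{\it Remark}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Matrix factorizations, hexagon maps and rigidity]{Matrix factorizations, hexagon maps and the rigidity of higher polygon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kassotakis obtained pentagon maps in non-commutative variables by re-factorizing matrices that differ from the identity in a set of rows, and anticipated that such matrices also produce hexagon maps. We determine, for every order $N$, which choices of rows solve the entwining pentagon equation. We then extend each of the constant pentagon maps to a non-commutative hexagon map. It is equivalent to a local pentagon equation, and any two of its five variables determine the other three. Finally, we prove that no construction can go further: constant rational $n$-gon maps whose components depend non-degenerately on every argument exist if and only if $n\le 6$ ($n\le5$ for the reverse equations). Beyond these values, every totally non-degenerate entwining solution is locally linearizable.
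\end{abstract}

\maketitle

\section{Introduction}

Re-factorization of matrices is a standard source of integrable maps and of Yang--Baxter maps \cite{MV,Ves,KP}. Factorizations in groups also produce solutions of the pentagon equation \cite{BS,KR}, whose entwining form is
\begin{align}\label{pent}
S^{(1)}_{12}S^{(3)}_{13}S^{(5)}_{23}=S^{(4)}_{23}S^{(2)}_{12}.
\end{align}
In \cite{K23}, Kassotakis considered the matrices $A^p(x)$ obtained from the identity matrix of order $N$ by replacing the rows in a set $p$. He showed that the maps $\phi^{p,q}:(x,y)\mapsto(u,v)$ defined by
\begin{align}\label{refa}
A^p(u)A^q(v)=A^q(y)A^p(x)
\end{align}
include the normalization map of \cite{DS,DKa} for $N=2$, and an extension of it together with an entwining solution of (\ref{pent}) for $N=3$. For higher orders he treated the constant case by blocks and listed some entwining relations for $N=4$. He closed by suggesting that these matrices, placed in a local pentagon equation, could give new hexagon maps.

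The pentagon and hexagon equations are the cases $n=5,6$ of the polygon equations \cite{DMH}. Several classes of pentagon maps have been classified \cite{EKT,COV}, but examples for $n\ge6$ remain scarce, as noted in \cite{MM2}. Kashaev \cite{Kash} found the hexagon map
\begin{align}\label{rogers}
(x,y)\mapsto\Big(\frac{x-xy}{1-xy},\;xy,\;\frac{y-xy}{1-xy}\Big)
\end{align}
in commuting variables, and a one-parameter family containing it appears in \cite{K26}. Constant solutions for all $n$ are obtained by extending or stacking lower ones, and from commutative monoids \cite{MH,MM1,MM2}. Typical examples are $(x,y)\mapsto(S(x,y),y)$, with $S$ a pentagon map, and $(x,y,z)\mapsto(x,xy,yz)$. In these maps some components ignore some arguments. There are also linear entwining solutions for all $n$ \cite{DK,Wan}. To our knowledge, non-degenerate hexagon maps in non-commutative variables have not been constructed before, and it was not known whether the higher equations have constant solutions that are non-degenerate in the way (\ref{rogers}) is.

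Section \ref{sec:2} fixes the notation and the two notions of non-degeneracy. In Section \ref{sec:3} we find all solutions of (\ref{pent}) among the maps $\phi^{p,q}$, for every $N$ (Theorem \ref{thm:pent}), and we construct the anticipated hexagon maps (Theorem \ref{thm:hex} and Corollary \ref{cor:lift}). Section \ref{sec:4} concerns arbitrary rational maps. There we show that a constant polygon map with three or more arguments is always degenerate (Theorem \ref{thm:nogo}), and that the totally non-degenerate entwining ones are linear in suitable local coordinates (Theorem \ref{thm:lin}). Section \ref{sec:5} lists what remains open.

\section{Preliminaries on polygon maps}\label{sec:2}

We describe the polygon equations by double indices, as in \cite{Kash,DK,MM2}. Let $\X$ be a set, $n\ge3$ and $[n]=\{1,\dots,n\}$. Consider arrays of entries $\xi_{ij}=\xi_{ji}\in\X$ with $i\ne j\in[n]$. The \emph{star} $i$ is the list
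\[
(\xi_{i1},\dots,\xi_{i,i-1},\xi_{i,i+1},\dots,\xi_{in}).
\]
For $i<j$, the entry $\xi_{ij}$ has position $j-1$ in the star $i$ and position $i$ in the star $j$.

For the $n$-gon equation, the even positions are called \emph{inputs} and the odd ones \emph{outputs}. For the reverse (or dual) $n$-gon equation the roles are exchanged. The number of inputs of a star is
\[
r=\lfloor (n-1)/2\rfloor,\qquad\text{respectively}\qquad r=\lfloor n/2\rfloor .
\]
An entry is \emph{initial} if it is an input of both its stars, and \emph{final} if it is an output of both. There are $\binom{r+1}{2}$ initial entries.

Suppose that a map $T^{(i)}:\X^r\to\X^{n-1-r}$ computes the outputs of the star $i$ from its inputs. The final entries can then be computed from the initial ones in two ways, which we call the two \emph{sides}. One side uses the stars whose label has the parity of the input positions, in increasing order. The other uses the remaining stars, in decreasing order. On either side a star receives one input from each earlier star, and its other inputs are initial entries that belong to no other star of that side.

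\begin{definition}
The maps $T^{(1)},\dots,T^{(n)}$ are \emph{entwining (reverse) $n$-gon maps} if the two sides give the same final entries. If they all equal $T$, then $T$ is a \emph{constant (reverse) $n$-gon map}.
\end{definition}

For $n=5$, with $S(x,y)=(u,v)$, a star reads $(u,x,v,y)$, the initial entries are $\xi_{23},\xi_{25},\xi_{45}$, and we recover (\ref{pent}). For $n=6$, with $H(x,y)=(u,v,w)$, a star reads $(u,x,v,y,w)$ and the initial entries are the same. Our terminology agrees with \cite{MM1,MM2,K26}. In \cite{MH} this last equation is called the dual hexagon equation.

When we speak of \emph{rational} polygon maps, $\X$ is an irreducible complex variety of dimension $\nu\ge1$, and the two sides are defined and equal on a non-empty Zariski open set $Y$ of initial values. We fix $\nu$ rational functions that are local coordinates at a generic point of $\X$. The Jacobian of $T$ then consists of $\nu\times\nu$ blocks, one for each output and each input.

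\begin{definition}
A rational map $T:\X^r\dashrightarrow\X^{n-1-r}$ is \emph{non-degenerate} if every block of its Jacobian is generically invertible. It is \emph{totally non-degenerate} if any $r$ of its $n-1$ inputs and outputs are local coordinates at a generic point of its graph.
\end{definition}

The second condition implies the first. For $\nu=1$, the first says only that every component depends on every argument.

\section{Matrix factorizations, pentagon and hexagon maps}\label{sec:3}

Let $\A$ be a unital associative algebra over $\C$, with no commutativity assumed. For a non-empty $p\subseteq[N]$ and $x\in\A^{|p|\times N}$, let $A^p(x)$ be $I_N$ with the rows $p$ replaced, in order, by the rows of $x$. Let $E_p$ consist of the rows $p$ of $I_N$. Comparing rows gives
\begin{align}\label{mult}
A^{p'}(y)A^p(x)=A^{p'}\big(yA^p(x)\big)\qquad\text{if }p\subseteq p'.
\end{align}
For disjoint $p$ and $q$, the rows $q$ and $p$ of (\ref{refa}) read $v=yA^p(x)$ and $uA^q(v)=x$, and the other rows are trivial. Hence
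\begin{align}\label{phi}
\phi^{p,q}(x,y)=\big(xA^q(v)^{-1},\,v\big),\qquad v=yA^p(x).
\end{align}
We use this map at the points where the four matrices in (\ref{refa}) are invertible. Its inverse is $\tau\phi^{q,p}\tau$, where $\tau(x,y)=(y,x)$.

\subsection{Entwining pentagon maps for every $N$}

Here the three variables in (\ref{pent}) may have different numbers of rows. They can be placed in a common set by adding inert rows, as is done in \cite{K23}.

\begin{thm}\label{thm:pent}
Let $(p_a,q_a)$, $a=1,\dots,5$, be pairs of disjoint non-empty subsets of $[N]$, with the sizes required for (\ref{pent}) to make sense:
\[
|p_1|=|p_2|=|p_3|,\qquad |q_1|=|q_2|=|p_4|=|p_5|,\qquad |q_3|=|q_4|=|q_5|.
\]
The maps $S^{(a)}=\phi^{p_a,q_a}$ satisfy (\ref{pent}) if and only if
\begin{align}\label{cond}
p_1=p_2=p_3\subseteq p_4=p_5\qquad\text{and}\qquad q_3=q_4=q_5\subseteq q_1=q_2 .
\end{align}
\end{thm}

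\begin{proof}
Write $p=p_2$, $q=q_2$, $p'=p_4$, $q'=q_4$. The left side of (\ref{pent}) sends $(x,y,z)$ to $(x_2,y_2,z_2)$, where
\begin{align*}
z_1&=zA^{p_5}(y), & z_2&=z_1A^{p_3}(x), & y_2&=y_1A^{p_1}(x_1),\\
y_1&=yA^{q_5}(z_1)^{-1}, & x_1&=xA^{q_3}(z_2)^{-1}, & x_2&=x_1A^{q_1}(y_2)^{-1}.
\end{align*}
The right side sends it to $\big(xA^q(v)^{-1},\,vA^{q'}(z')^{-1},\,z'\big)$, where $v=yA^p(x)$ and $z'=zA^{p'}(v)$.

Assume (\ref{cond}). Then $z_2=z'$ by (\ref{mult}). The re-factorization that defines $S^{(3)}$ is
\begin{align}\label{mid}
A^p(x_1)A^{q'}(z_2)=A^{q'}(z_1)A^p(x),
\end{align}
and it gives $y_2=vA^{q'}(z_2)^{-1}$. By (\ref{mult}) we get $A^q(y_2)A^{q'}(z_2)=A^q(v)$, so $x_2=xA^q(v)^{-1}$.

Conversely, assume (\ref{pent}) and take generic scalar entries. The third components give
\[
A^{p_5}(y)A^{p_3}(x)=A^{p_4}\big(yA^{p_2}(x)\big).
\]
The rows $p_3\cup p_5$ on the left are non-constant, so they lie in $p_4$. Thus $p_3\subseteq p_5=p_4$, and the rows $p_4$ then give $p_2=p_3$. Inverting (\ref{pent}) and reversing the order of the three variables gives (\ref{pent}) for the pairs $(q_{6-a},p_{6-a})$. Hence also $q_4=q_3\subseteq q_2=q_1$.

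Now (\ref{mid}) holds, and the second components give
\[
yA^{q_5}(z_1)^{-1}A^{p_1}(x_1)=yA^{q'}(z_1)^{-1}A^{p}(x_1).
\]
The variables $x_1,y,z_1$ are independent, because $x,y,z_1$ are, and $x_1=x$ at $z_1=E_{q'}$. So we may drop $y$ and take determinants. It follows that the ratios $\det A^{p_1}(x_1)/\det A^p(x_1)$ and $\det A^{q_5}(z_1)/\det A^{q'}(z_1)$ are equal, and hence constant. Since $\det A^p(x)$ is the minor of $x$ on the columns $p$, we obtain $p_1=p$ and $q_5=q'$.
\end{proof}

In particular, $\phi^{p,q}$ is a constant pentagon map whenever $|p|=|q|$. The entwining solution of order $3$ in \cite{K23} is the case $(p,q,p',q')=(\{1\},\{2,3\},\{1,3\},\{2\})$.

\begin{remark}\rm
Let $|p|=|q|$ and let $\Lambda(x)$ be the $2N\times N$ matrix with blocks $A^p(x)$ and $A^q(x)$. By (\ref{mult}), equation (\ref{refa}) implies $A^p(y)A^p(x)=A^p(v)$ and $A^q(x)=A^q(u)A^q(v)$. So (\ref{refa}) is equivalent to
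\[
(\Lambda(y)\oplus I_N)\Lambda(x)=(I_N\oplus\Lambda(u))\Lambda(v).
\]
This is a local tetragon equation, as expected in \cite{K23}.
\end{remark}

\subsection{The local pentagon equation and hexagon maps}

Let $p,q,s\subseteq[N]$ be pairwise disjoint sets of size $k$, and let $\X=\A^{k\times N}$. Let $\Pi$ be the permutation matrix that exchanges the elements of $p$ with those of $s$, in order. Call $x\in\X$ \emph{regular} if $A^p(x)$, $A^q(x)$ and $A^s(x)$ are invertible. Define $H(x,y)=(u,v,w)$ by
\begin{align}\label{H}
u=xA^q(v)^{-1},\qquad v=yA^p(x),\qquad w=vA^s(x)^{-1}\Pi .
\end{align}
Put also
\[
B(x)=A^p(x)A^s(x)^{-1}\Pi,\qquad L(x)=A^q(x)\oplus B(x).
\]
Since $xA^s(x)^{-1}\Pi=E_s\Pi=E_p$, we have $B(x)=A^s(\hat x)$ with $\hat x=E_sA^s(x)^{-1}\Pi$. Thus $L(x)$ is again a matrix of the class of \cite{K23}, of order $2N$. Note that $\hat x$ determines $x$, because $A^s(x)^{-1}=A^s(\hat x\Pi)$.

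\begin{thm}\label{thm:hex}
The following hold wherever all the variables involved are regular.
\begin{enumerate}
\item $H$ satisfies the constant hexagon equation.
\item $H(x,y)=(u,v,w)$ is equivalent to the local pentagon equation
\begin{align}\label{local}
L_{12}(u)L_{13}(v)L_{23}(w)=L_{23}(y)L_{12}(x),
\end{align}
where the subscripts refer to the summands of $\A^N\oplus\A^N\oplus\A^N$.
\item Any two of $u,x,v,y,w$ determine the other three by rational formulas.
\end{enumerate}
If $\A$ is the algebra of complex $m\times m$ matrices, the regularity conditions hold generically and $H$ is totally non-degenerate.
\end{thm}

\begin{proof}
Doliwa and Sergeev \cite{DS} derive the normalization map from linear relations among collinear points. We use their idea one dimension higher.

Given $f_1,f_2,\ldots\in\X$ and $a<b<c$, let the \emph{frame} $F_{abc}$ be $I_N$ with the rows $q,p,s$ replaced by $f_a,f_b,f_c$ respectively. For $a<b<c<d$, say that a regular $x$ \emph{represents} $abcd$ if $F_{acd}$ is invertible and $f_b=xF_{acd}$. Such an $x$ is unique. The relation $f_b=xF_{acd}$ gives
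\begin{align}\label{frames}
F_{abd}=A^p(x)F_{acd},\qquad F_{bcd}=A^q(x)F_{acd},\qquad F_{abc}=\Pi A^s(x)F_{acd}.
\end{align}
So all four frames are invertible, and $F_{abd}=B(x)F_{abc}$.

Suppose that $x$ and $y$ represent $1345$ and $1235$, and let $(u,v,w)=H(x,y)$. By (\ref{frames}),
\begin{align*}
f_2&=yF_{135}=yA^p(x)F_{145}=vF_{145},\\
f_3&=xF_{145}=uA^q(v)F_{145}=uF_{245},\\
f_2&=vF_{145}=w\Pi A^s(x)F_{145}=wF_{134}.
\end{align*}
Hence $u,x,v,y,w$ represent $2345$, $1345$, $1245$, $1235$, $1234$, in this order.

(1) Attach to $\xi_{ij}$ the quadruple $[6]\setminus\{i,j\}$. Given the initial entries, put
\[
f_1=E_q,\quad f_5=E_p,\quad f_6=E_s,\quad f_4=\xi_{23}F_{156},\quad f_3=\xi_{25}F_{146},\quad f_2=\xi_{45}F_{136}.
\]
Here $F_{156}=I_N$, and (\ref{frames}) shows in turn that $F_{146}$ and $F_{136}$ are invertible. So the initial entries represent their quadruples. By the preceding paragraph, if the inputs of a star represent their quadruples, then so do its outputs. On both sides, therefore, each final entry is the unique representative of its quadruple.

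(2) Any regular $x,y$ represent $1345$ and $1235$ for the choice $F_{145}=I_N$, $f_3=x$, $f_2=yF_{135}$. The diagonal blocks of (\ref{local}) are
\[
A^q(u)A^q(v)=A^q(x),\qquad B(u)A^q(w)=A^q(y)B(x),\qquad B(v)B(w)=B(y).
\]
If $(u,v,w)=H(x,y)$, both sides of these equations equal $F_{345}F_{145}^{-1}$, $F_{235}F_{134}^{-1}$ and $F_{125}F_{123}^{-1}$, respectively. The solution is unique: the second equation says that $(\hat u,w)=\phi^{s,q}(\hat x,y)$, and the first then determines $v$.

(3) Realize the five variables by $f_1,\dots,f_5$ as in (2). Multiplying all $f_i$ on the right by the inverse of a frame multiplies every frame by the same matrix, so it does not change the representatives. Two quadruples in $[5]$ share a triple, whose frame we may thus take to be $I_N$. Then (\ref{frames}) expresses the two remaining $f_i$ through the two given variables, and the other variables are the products $f_bF_{acd}^{-1}$.

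Finally, over a matrix algebra all frames of generic $f_1,\dots,f_6$ are invertible, and then all $f_bF_{acd}^{-1}$ are regular by (\ref{frames}). By (3), the projection of the graph of $H$ to any two factors has a rational left inverse. The dimensions are equal, so it is birational.
\end{proof}

The first two components of $H$ form the map $\phi^{p,q}$. The restriction $N\ge3k$ can be removed.

\begin{cor}\label{cor:lift}
Every constant pentagon map $\phi^{p,q}$, with $|p|=|q|=k$ and $N\ge2k$, consists of the first two components of a hexagon map on $\A^{k\times N}$ with the properties listed in Theorem \ref{thm:hex}.
\end{cor}

\begin{proof}
Use the order $N+k$ and $s=\{N+1,\dots,N+k\}$. Put $\Sigma=(E_p+E_q+E_s)^T$ and impose $x\Sigma=I_k$. Then $A^p(x)$, $A^q(x)$, $A^s(x)$ and $\Pi$ all fix $\Sigma$, so (\ref{H}) preserves this constraint. The constraint eliminates the columns $s$. The other columns of $v=yA^p(x)$ and $uA^q(v)=x$ do not involve the columns $s$, and they define $\phi^{p,q}$ of order $N$.

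It remains to check generic regularity over a matrix algebra. The conditions $f_i\Sigma=I_k$ define an affine space on which any given frame can equal the identity. So all frames are generically invertible there. They fix $\Sigma$, and hence the representatives satisfy the constraint.
\end{proof}

\subsection{The cases $N=3$ and $N=2$}

Take $N=3$, $p=\{1\}$, $q=\{2\}$, $s=\{3\}$, and write $x=(x^{(1)},x^{(2)},x^{(3)})$. With $\eta=y^{(3)}(x^{(3)})^{-1}$, the hexagon map (\ref{H}) reads
\begin{align*}
u^{(1)}&=x^{(1)}-u^{(2)}v^{(1)}, & v^{(1)}&=y^{(1)}x^{(1)}, & w^{(1)}&=y^{(1)}+\eta,\\
u^{(2)}&=x^{(2)}\big(v^{(2)}\big)^{-1}, & v^{(2)}&=y^{(2)}+y^{(1)}x^{(2)}, & w^{(2)}&=y^{(2)}-\eta\,x^{(2)},\\
u^{(3)}&=x^{(3)}-u^{(2)}v^{(3)}, & v^{(3)}&=y^{(3)}+y^{(1)}x^{(3)}, & w^{(3)}&=-\eta\,x^{(1)}.
\end{align*}
The first two columns are the extended normalization map of \cite{K23}. The first two rows, with
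\[
\eta=\big(1-y^{(1)}-y^{(2)}\big)\big(1-x^{(1)}-x^{(2)}\big)^{-1},
\]
are the hexagon map that Corollary \ref{cor:lift} attaches to the homogeneous normalization map.

\section{Polygon maps with three or more arguments}\label{sec:4}

From now on the maps are arbitrary rational solutions of an $n$-gon or reverse $n$-gon equation. We work near a generic point of $Y$. Entries are called \emph{independent} if the differentials of their coordinates are linearly independent. We often use the following fact. If a function depends only on a subset $U$ of an independent family, and also only on a subset $U'$, then it depends only on $U\cap U'$.

\subsection{Two lemmas}

\begin{lem}\label{lem:gen}
If all $T^{(i)}$ are non-degenerate, the inputs of each star are independent. Thus every star is a generic point of the graph of its map.
\end{lem}

\begin{proof}
Let $i_1,i_2,\dots$ be the stars of one side, in the order of application, and assume the claim for $i_1,\dots,i_{t-1}$. For each $l<t$ choose one of the $r-l+1\ge1$ initial inputs of the star $i_l$, and call it $e_l$. The entry $\xi_{i_li_t}$ depends neither on $e_{l+1},\dots,e_{t-1}$ nor on the initial inputs of $i_t$. Its derivative with respect to $e_l$ is a block of the Jacobian of $T^{(i_l)}$ at a generic point. So the Jacobian of the inputs of $i_t$, with respect to $e_1,\dots,e_{t-1}$ and the initial inputs of $i_t$, is block triangular and invertible.
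\end{proof}

An \emph{$r$-system} is an array of germs of holomorphic maps $\xi_{ij}$, from a manifold of dimension $\binom{r+1}{2}\nu$ to $\C^\nu$, with two properties. Together the maps define an immersion. In each star, any $r$ entries are independent and the others are functions of them. By Lemma \ref{lem:gen}, totally non-degenerate polygon maps give an $r$-system.

For distinct labels $i,j,k$ and a set $D$ of $r-1$ further labels, define in the star $i$ the invertible matrix
\[
J^D_{i;jk}=\frac{\partial\xi_{ij}}{\partial\xi_{ik}}\qquad\text{at fixed }\xi_{il},\ l\in D.
\]

\begin{lem}\label{lem:tri}
In an $r$-system:
\begin{enumerate}
\item for any set $Q$ of $r+1$ labels, the entries $\xi_{ij}$ with $i,j\in Q$ are local coordinates;
\item $J^D_{i;jk}=J^D_{j;ik}\,J^D_{k;ji}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) These entries include $r$ entries of each star in $Q$, so they determine those stars. Any other star shares $r+1$ entries with the stars in $Q$, so it is determined too. The claim follows by counting dimensions.

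(2) Take $Q=D\cup\{i,k\}$ and vary $\xi_{ik}$ with the other coordinates fixed. All stars in $D$ stay constant. So $\xi_{il},\xi_{jl},\xi_{kl}$ stay constant for $l\in D$, and the identity is the chain rule.
\end{proof}

\subsection{Constant solutions}

\begin{thm}\label{thm:nogo}
A non-degenerate constant rational $n$-gon map exists if and only if $n\le6$. A non-degenerate constant rational reverse $n$-gon map exists if and only if $n\le5$.
\end{thm}

\begin{proof}
In both cases the bound means $r\le2$. Examples in this range are the identity for $n=3$, the maps $x\mapsto(x,x)$ and $(x,y)\mapsto x+y$ for $n=4$, the map $\phi^{p,q}$ with $|p|=|q|$ and its inverse for $n=5$, and $H$ for $n=6$. The last three are non-degenerate by Theorem \ref{thm:hex} and Corollary \ref{cor:lift}.

Suppose that $T$ is a non-degenerate constant solution with $r\ge3$. We shall locate a pentagon inside its equation and attach to $T$ a matrix cross-ratio $\chi$ for which $I-\chi$ is invertible. The third input will then force $\chi=I$.

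Shift all labels and positions by the same integer, so that the last three input positions are $0,2,4$. Denote the entry in position $a$ by $c_a$. The inputs of $T$ are $c_2$, $c_4$ and a list $\mu$ that ends with $c_0$. For $j\in\{1,\dots,5\}$, the positions $1,\dots,4$ of the star $j$ hold the entries $\xi_{jl}$ with $l\in[5]\setminus\{j\}$. Its list $\mu$ is
\[
\mu_j=(\xi_{ij})_{i\in P},\qquad P=\{\text{even labels }i\le0\}.
\]
The initial entries are $\xi_{23},\xi_{25},\xi_{45}$ and the initial inputs of the stars in $P$. We call the latter \emph{outer variables}. The stars in $P$ come first on their side, so $\mu_1,\dots,\mu_5$ depend only on the outer variables.

The lists $\mu_1,\mu_3,\mu_5$ consist of distinct outer variables. The matrix $\partial\mu_4/\partial\mu_5$ is block triangular, and its diagonal blocks $\partial\xi_{i4}/\partial\xi_{i5}$ are blocks of the Jacobian of $T$. They are invertible by Lemma \ref{lem:gen}. Therefore
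\begin{align}\label{indep}
\mu_1,\ \mu_3,\ \mu_k\quad\text{are independent, for }k=4\text{ and for }k=5.
\end{align}

\emph{Step 1. For fixed generic outer variables, the entries $\xi_{ij}$ with $i,j\in[5]$ form a $2$-system.}
The maps $(c_2,c_4)\mapsto(c_1,c_3)$ at $\mu=\mu_1,\dots,\mu_5$ are non-degenerate entwining pentagon maps, so Lemma \ref{lem:gen} applies to them. By non-degeneracy, at fixed $\mu$ any two of $c_1,\dots,c_4$ are coordinates, except possibly $c_1,c_3$.

To treat this pair, vary $\xi_{45}$ alone. The star $2$ stays constant, so $\xi_{12}$ and $\xi_{24}$ do. The star $4$ then shows that $\partial\xi_{14}/\partial\xi_{45}$ is invertible. Thus in the star $1$ the entry $c_3=\xi_{14}$ varies with full rank while $c_1=\xi_{12}$ is constant. Since $(c_2,c_4)\mapsto c_1$ is a submersion, the map $(c_2,c_4)\mapsto(c_1,c_3)$ has invertible Jacobian at the star $1$. It therefore has invertible Jacobian at a generic point of the graph of $T$, and so in all five stars.

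\emph{Step 2.} For distinct $a,b,e\in\{1,\dots,4\}$, let $J^e_{ab}=\partial c_a/\partial c_b$ at fixed $c_e$ and $\mu$. This is a rational function on the graph of $T$. We claim that \emph{$J^e_{23}$ depends only on $c_2,c_3$, and $J^e_{24}$ depends only on $c_2,c_4$.}

Work in the star $1$, where $(c_2,c_3,c_4)=(\xi_{13},\xi_{14},\xi_{15})$, and let $k\in\{4,5\}$. By Lemma \ref{lem:tri}(1), the outer variables and $\xi_{13},\xi_{1k},\xi_{3k}$ are local coordinates on $Y$. By (\ref{indep}), the variables
\[
\mu_1,\ \mu_3,\ \mu_k,\ \xi_{13},\ \xi_{1k},\ \xi_{3k}
\]
are then independent. The derivative $\partial\xi_{13}/\partial\xi_{1k}$ in question is a function of the star $1$, that is, of $\mu_1,\xi_{13},\xi_{1k}$. By Lemma \ref{lem:tri}(2) it is also a function of the stars $3$ and $k$, that is, of the five listed variables other than $\mu_1$. This proves the claim.

\emph{Step 3.} At fixed $\mu$ write
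\[
dc_2=\alpha\,dc_1+\beta\,dc_3,\qquad dc_3=\gamma\,dc_2+\delta\,dc_4,\qquad \chi=\beta\gamma .
\]
The four coefficients are invertible by Step 1. We claim that \emph{$I-\chi$ is invertible and $\chi$ depends only on $c_2$.}

Since $\beta=J^1_{23}$ and $\gamma=(J^4_{23})^{-1}$, the matrix $\chi$ depends only on $c_2,c_3$. Setting $dc_3=0$ gives $J^3_{24}=-\gamma^{-1}\delta$, and setting $dc_1=0$ gives $(I-\chi)J^1_{24}=\beta\delta$. Hence $I-\chi$ is invertible, and
\[
J^1_{24}\,(J^3_{24})^{-1}=I-(I-\chi)^{-1}.
\]
So $\chi$ also depends only on $c_2,c_4$. The entries $c_2,c_3,c_4$ are independent, because the block $\partial c_3/\partial c_0$ is invertible. Thus $\chi$ depends locally only on $c_2$. It is a rational function of the inputs of $T$, so it is globally a rational function of $c_2$ alone.

\emph{Step 4.} Let a superscript $(j)$ denote evaluation at the star $j$. In the stars $2,3,4$, the pair $(c_2,c_3)$ equals $(\xi_{23},\xi_{24})$, $(\xi_{23},\xi_{34})$ and $(\xi_{24},\xi_{34})$, respectively. In each of them $c_1$ belongs to the star $1$ and $c_4$ to the star $5$. Lemma \ref{lem:tri}(2), with $D=\{1\}$ and with $D=\{5\}$, gives
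\[
\beta^{(3)}=\beta^{(2)}\beta^{(4)},\qquad\gamma^{(3)}=\gamma^{(4)}\gamma^{(2)},
\]
so that $\chi^{(3)}=\beta^{(2)}\chi^{(4)}\gamma^{(2)}$. The stars $2$ and $3$ have the same entry $c_2=\xi_{23}$, so Step 3 gives $\chi^{(3)}=\chi^{(2)}=\beta^{(2)}\gamma^{(2)}$. Hence $\chi^{(4)}=I$, which contradicts the invertibility of $I-\chi$.
\end{proof}

The dimension $\nu$ is arbitrary. So the theorem also covers formulas in non-commutative variables, evaluated on matrices of any size.

\subsection{Entwining solutions}

Totally non-degenerate entwining solutions exist for all $n$. For example, take $n$ lines in general position in $\C^2$. Let $\xi_{ij}$ be the value, at the intersection of the lines $i$ and $j$, of a variable polynomial of degree less than $r$. Then $T^{(i)}$ is Lagrange interpolation on the line $i$. These maps are linear, like those of \cite{DK,Wan}. The next theorem shows that this is unavoidable. Its proof uses a separation of variables of the kind familiar from web geometry \cite{BB}.

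\begin{thm}\label{thm:lin}
Let $T^{(1)},\dots,T^{(n)}$ be totally non-degenerate rational entwining $n$-gon maps with $n\ge7$, or reverse $n$-gon maps with $n\ge6$. Near a generic point of $Y$ there are holomorphic changes of coordinates $\xi_{ij}\mapsto\theta_{ij}(\xi_{ij})$, one for each entry, that make all the maps $T^{(i)}$ linear.
\end{thm}

\begin{proof}
The entries form an $r$-system with $r\ge3$. In particular, any three entries of a star are independent.

\emph{Step 1. Separation of variables.} Fix a star $i$ and a set $G$ of $r+1$ other labels. There is a relation $\sum_{j\in G}M_j\,d\xi_{ij}=0$ with invertible matrix coefficients, unique up to a common left factor. For $j\ne k$ put
\[
K_{jk}=M_j^{-1}M_k=-J^{G\setminus\{j,k\}}_{i;jk}.
\]
This is a function of the star $i$. By Lemma \ref{lem:tri}(2) it is also a function of the stars $j$ and $k$. In the coordinates of Lemma \ref{lem:tri}(1), with $i,j,k\in Q$, we conclude that
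\begin{align}\label{two}
K_{jk}\ \text{depends only on}\ \xi_{ij}\ \text{and}\ \xi_{ik}.
\end{align}

Choose $l\in G$. For $j\ne l$, let $W_j(\xi_{ij})$ be $K_{lj}$ with $\xi_{il}$ frozen at its value at the base point. The identity $K_{lj}K_{jk}=K_{lk}$ involves three independent entries, so $W_jK_{jk}=W_k$ for $j,k\ne l$. It follows that $W_l:=W_jK_{jl}$ does not depend on the choice of $j$, and hence depends only on $\xi_{il}$. The relation becomes
\[
\sum_{j\in G}\omega_j=0,\qquad \omega_j=W_j(\xi_{ij})\,d\xi_{ij}.
\]

The forms $\omega_j$ are closed. Indeed, fix $g\in G$ and use the entries $\xi_{ij}$, $j\in G\setminus\{g\}$, as coordinates for the star. Evaluate $\sum_jd\omega_j=0$ on two tangent vectors, each of which moves a single one of these entries, and not the same one. Only $d\omega_g$ survives, and $d\xi_{ig}$ takes arbitrary values on the two vectors. So $d\omega_g=0$. Integrating, we obtain local coordinates $\theta^G_{i,j}(\xi_{ij})$ that vanish at the base point and satisfy
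\begin{align}\label{sum}
\sum_{j\in G}\theta^G_{i,j}=0 .
\end{align}

\emph{Step 2. Changing $G$.} Let $G'$ be obtained from $G$ by replacing a label $g$ with a new label $h$. For $j\in G\cap G'$ write $\omega'_j=C(\xi_{ij})\,\omega_j$, where primes refer to $G'$. The relation $\sum_{k\in G'}\omega'_k-C\sum_{k\in G}\omega_k=0$ does not contain $d\xi_{ij}$, so it is the relation of the set $(G\cup G')\setminus\{j\}$. By (\ref{two}), the matrix $(W'_h)^{-1}CW_g$ depends only on $\xi_{ig},\xi_{ih}$. The same then holds for $C$, which is therefore constant. Any two sets containing $j$ are joined by such replacements. Thus, up to a constant linear map, $\theta^G_{i,j}$ does not depend on $G$.

\emph{Step 3. Changing the star.} Take distinct $i,j,k$ and a set $D$ of $r-1$ further labels. In each of the stars $i,j,k$, use as $G$ the other $r+1$ labels of $D\cup\{i,j,k\}$. Write $d\theta_{i,j}=R_{ij}(\xi_{ij})\,d\theta_{j,i}$. Along the variation in the proof of Lemma \ref{lem:tri}(2), equation (\ref{sum}) gives
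\[
d\theta_{i,j}=-d\theta_{i,k},\qquad d\theta_{j,k}=-d\theta_{j,i},\qquad d\theta_{k,i}=-d\theta_{k,j}.
\]
Hence $R_{ij}R_{jk}R_{ki}=-I$. The entries $\xi_{ij},\xi_{jk},\xi_{ki}$ are independent by Lemma \ref{lem:tri}(1), so each factor is constant.

All the coordinates constructed for one entry therefore differ by constant linear maps. Choose one of them as $\theta_{ij}$. Applying (\ref{sum}) to the $r$ inputs and one output of a star shows that this output is a linear function of the inputs.
\end{proof}

\section{Conclusions}\label{sec:5}

For every order $N$, the re-factorization problem (\ref{refa}) solves the entwining pentagon equation exactly under the conditions (\ref{cond}). Each of its constant pentagon maps extends to a totally non-degenerate hexagon map in non-commutative variables, which comes from a local pentagon equation. This confirms the expectation of \cite{K23}. The procedure cannot be continued within the class of non-degenerate maps. By Theorem \ref{thm:nogo}, every constant rational solution of the reverse hexagon equation, or of any higher polygon equation, has an identically singular block in its Jacobian.

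Degenerate solutions exist for all $n$ \cite{MH,MM1}, and we have not classified them. Nor have we classified the non-degenerate hexagon maps. Theorem \ref{thm:lin} is local, and it would be interesting to have a global version in terms of commutative algebraic groups. The ten-term relation for the entwining maps of Theorem \ref{thm:pent}, a question raised in \cite{K23}, is not addressed here.

\begin{thebibliography}{99}

\bibitem{MV} J.~Moser, A.~Veselov, Discrete versions of some classical integrable systems and factorization of matrix polynomials, Commun. Math. Phys. 139 (1991) 217--243.

\bibitem{Ves} A.~Veselov, Yang--Baxter maps and integrable dynamics, Phys. Lett. A 314 (2003) 214--221.

\bibitem{KP} T.~Kouloukas, V.~Papageorgiou, Yang--Baxter maps with first-degree-polynomial $2\times2$ Lax matrices, J. Phys. A 42 (2009) 404012.

\bibitem{BS} S.~Baaj, G.~Skandalis, Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres, Ann. Sci. \'Ec. Norm. Sup. 26 (1993) 425--488.

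\bibitem{KR} R.~Kashaev, N.~Reshetikhin, Symmetrically factorizable groups and set-theoretical solutions of the pentagon equation, arXiv:math/0111171 (2001).

\bibitem{K23} P.~Kassotakis, Matrix factorizations and pentagon maps, arXiv:2302.02889 (2023).

\bibitem{DS} A.~Doliwa, S.~Sergeev, The pentagon relation and incidence geometry, J. Math. Phys. 55 (2014) 063504.

\bibitem{DKa} A.~Doliwa, R.~Kashaev, Non-commutative birational maps satisfying Zamolodchikov equation, and Desargues lattices, J. Math. Phys. 61 (2020) 092704.

\bibitem{DMH} A.~Dimakis, F.~M\"uller-Hoissen, Simplex and polygon equations, SIGMA 11 (2015) 042.

\bibitem{EKT} C.~Evripidou, P.~Kassotakis, A.~Tongas, On quadrirational pentagon maps, arXiv:2405.04945 (2024).

\bibitem{COV} I.~Colazzo, J.~Okni\'nski, A.~Van Antwerpen, Bijective solutions to the pentagon equation, arXiv:2405.20406 (2024).

\bibitem{MM2} S.~M.~Mihalache, T.~Mochida, Cohomology for solutions of polygon equations, arXiv:2608.17263 (2026).

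\bibitem{Kash} R.~Kashaev, On realizations of Pachner moves in 4D, arXiv:1504.01979 (2015).

\bibitem{K26} P.~Kassotakis, Multicomponent pentagon maps, arXiv:2604.07231 (2026).

\bibitem{MH} F.~M\"uller-Hoissen, On the structure of set-theoretic polygon equations, SIGMA 20 (2024) 051.

\bibitem{MM1} S.~M.~Mihalache, T.~Mochida, Constructing solutions of simplex equations from polygon equations, arXiv:2510.12905 (2025).

\bibitem{DK} A.~Dimakis, I.~Korepanov, Grassmannian-parameterized solutions to direct-sum polygon and simplex equations, J. Math. Phys. 62 (2021) 051701.

\bibitem{Wan} Z.~Wan, A matrix solution to any polygon equation, arXiv:2407.07131 (2024).

\bibitem{BB} W.~Blaschke, G.~Bol, Geometrie der Gewebe, Springer, Berlin, 1938.

\end{thebibliography}

\end{document}
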